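\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\wt}{\operatorname{wt}}

\title{\textbf{A Short Proof of the Double Aztec Rectangle Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai found a product formula for the domino tilings of a double Aztec rectangle, counted by rank and by number of vertical dominoes. We give a short proof, in which MacMahon's box formula is the only result quoted. The factors of Aztec diamond type come from null vectors of the Kasteleyn matrix that are geometric progressions along diagonals. By a degree count, what remains can be found by setting half of the weights to zero, and this turns the tilings into boxed plane partitions. The proof also corrects the power of $q$ in front of the original formula.
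\end{abstract}

\section{Introduction}

By a \emph{plane partition in an $a\times b\times c$ box} we mean an $a\times b$ matrix $\pi$ with entries in $\{0,1,\dots,c\}$ whose rows and columns weakly decrease. Its \emph{volume} $|\pi|$ is the sum of its entries. These matrices encode the lozenge tilings of the hexagon $H_{a,b,c}$ with sides $a,b,c,a,b,c$. MacMahon's formula \cite{Mac} reads
\begin{equation}\label{mac}
P_{a,b,c}(q):=\sum_{\pi}q^{|\pi|}=\prod_{i=1}^{a}\prod_{j=1}^{b}\prod_{s=1}^{c}\frac{1-q^{i+j+s-1}}{1-q^{i+j+s-2}}.
\end{equation}
In particular, $P_{a,b,c}$ is symmetric in $a,b,c$.

The classical counterpart for dominoes concerns the Aztec diamond of order $n$. An \emph{elementary move} on a domino tiling turns a $2\times2$ block formed by two dominoes through a right angle. Let $v(T)$ be half the number of vertical dominoes in a tiling $T$, and let $r(T)$ be the least number of moves leading to $T$ from the all-horizontal tiling. Elkies, Kuperberg, Larsen and Propp \cite{EKLP} showed that
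\begin{equation}\label{aztec}
\sum_T t^{v(T)}q^{r(T)}=\prod_{i=0}^{n-1}(1+tq^{2i+1})^{n-i}.
\end{equation}

Lai \cite{Lai} discovered that both kinds of product appear when two Aztec rectangles are glued along a side (Theorem \ref{main} below). His proof transforms the dual graph into a weighted honeycomb by repeated vertex splitting, urban renewal and rescaling. It then reweights the lozenges, passes to Schr\"oder paths to handle the rank, and collects the powers of $q$ produced at each stage. Similar graph transformations are used for related regions in \cite{LaiHoles,LN}. For a single Aztec rectangle with dents, products of the same shape also follow from Cauchy identities for Schur functions \cite{BL}; see \cite{BCC} for the vertex operator approach.

The proof below leaves the graph unchanged and needs neither symmetric functions nor \eqref{aztec}. Its core is one three-term identity, equation \eqref{key}, which shows where the weighted tiling generating function vanishes. No power of $q$ has to be tracked, because we divide by the weight of the minimal tiling before specializing.

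The general tools are borrowed. Lemma \ref{rank} is the standard height function argument of Thurston \cite{Thu} (see also \cite{EKLP,STCR}), and Lemma \ref{det} is a case of Kasteleyn's method \cite{Kas}. We prove both, since this takes only a few lines. Weights that are constant along diagonals appear in \cite{BCC,BL}. Finding the factors of a determinant from null vectors is a well-known technique \cite[Section 2.4]{Kra}, which Kuperberg \cite{Kup} applied to Kasteleyn matrices of hexagons. The closest argument we know is that of Brubaker, Bump and Friedberg \cite{BBF} for Tokuyama's formula. They too divide out linear factors, show that the quotient is free of half of the variables, and then specialize. Their divisibility comes from the Yang--Baxter equation, and ours comes from \eqref{key}.

\section{The region, its minimal tiling, and the main theorem}

Throughout, $m_1,n_1,m_2,n_2$ are positive integers and $k$ is an integer, with
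\begin{equation}\label{hyp}
n_1-m_1=n_2-m_2\ge0,\qquad 0\le k\le\min(m_2,n_2-1).
\end{equation}
We put
\[
a=n_1-m_1,\qquad b=m_2-k+1,\qquad c=m_1+k,\qquad m=m_1+m_2 .
\]

The \emph{cell} $(\ell,h)$ is the unit square with lower left corner at the point $(\ell+h,h)$. We say that it lies on \emph{diagonal} $\ell$ and in \emph{row} $h$. The cell to its right is $(\ell+1,h)$, and the cell below it is $(\ell+1,h-1)$. The \emph{double Aztec rectangle} $D=\mathcal{DR}_{m_1,n_1,k}^{m_2,n_2}$ consists of the following cells (see Figure \ref{fig}(a)).
\begin{equation}\label{cells}
\begin{array}{llll}
\text{upper, short:}& (2i,h), & 0\le i\le m_1, & 1-i\le h\le n_1-i;\\
\text{upper, long:}& (2i-1,h), & 1\le i\le m_1, & 1-i\le h\le n_1+1-i;\\
\text{lower, short:}& (2i+1,h), & m_1\le i\le m, & 1-k-i\le h\le n_2-k-i;\\
\text{lower, long:}& (2i,h), & m_1< i\le m, & 1-k-i\le h\le n_2+1-k-i.
\end{array}
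\end{equation}
The upper and lower cells form the Aztec rectangles $\mathcal{AR}_{m_1,n_1}$ and $\mathcal{AR}_{m_2,n_2}$. In each rectangle \emph{short} and \emph{long} diagonals alternate, and a long diagonal contains every cell that lies on its line and is adjacent to a neighbouring short diagonal. The first cell on the southeast side of the upper rectangle is just left of the $(k+1)$-th cell on the northwest side of the lower one. The two rectangles meet along a single zigzag arc, so $D$ is a topological disk.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.55]
\foreach \dg/\lo/\hi in {0/1/4,1/0/4,2/0/3,3/-1/3,4/-1/2}{
  \foreach \h in {\lo,...,\hi}{
    \draw ({\dg+\h},\h) rectangle ++(1,1);
    \node at ({\dg+\h+0.5},{\h+0.5}) {\scriptsize\dg};}}
\foreach \dg/\lo/\hi in {5/-2/1,6/-3/1,7/-3/0,8/-4/0,9/-4/-1}{
  \foreach \h in {\lo,...,\hi}{
    \draw[fill=black!15] ({\dg+\h},\h) rectangle ++(1,1);
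    \node at ({\dg+\h+0.5},{\h+0.5}) {\scriptsize\dg};}}
\node at (5,-5) {(a)};
\begin{scope}[xshift=11cm]
\foreach \x/\y in {3/2,4/3,4/1,5/3,5/1,6/2}
  {\draw[fill=black!15] (\x,\y) rectangle ++(1,2);}
\foreach \x/\y in {1/0,2/1,2/-1,3/0,3/-2,4/-1}
  {\draw[fill=black!45] (\x,\y) rectangle ++(1,2);}
\foreach \x/\y in {6/1,5/0,7/0,5/-1,7/-1,4/-2,6/-2,3/-3,5/-3,4/-4}
  {\draw (\x,\y) rectangle ++(2,1);}
\node at (5,-5) {(b)};
\end{scope}
\end{tikzpicture}
\caption{The case $m_1=m_2=2$, $n_1=n_2=4$, $k=1$. (a) The region, with each cell labelled by its diagonal and the lower rectangle shaded. (b) The tiling $T_0$, with part 1 light, part 2 dark and part 3 white.}
\label{fig}
\end{figure}

Following \cite{Lai}, we cut $D$ into three parts (see Figure \ref{fig}(b)). Part 1 is the Aztec diamond of order $m_1$ that is left of the upper rectangle when the $a$ lowest cells of each diagonal are removed. Part 2 is the union of the $ac$ vertical dominoes
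\begin{equation}\label{part2}
\{(2i,s-i),\ (2i+1,s-i-1)\},\qquad 0\le i<c,\quad 1\le s\le a.
\end{equation}
Part 3 is the rest of $D$. The \emph{minimal tiling} $T_0$ is vertical on parts 1 and 2 and horizontal on part 3; its existence is confirmed in Section \ref{final}. The \emph{rank} $r(T)$ of a tiling $T$ of $D$ is its distance from $T_0$ in elementary moves, and $v(T)$ is defined as before.

\begin{thm}[Lai \cite{Lai}]\label{main}
Under the assumptions \eqref{hyp},
\begin{equation}\label{maineq}
\sum_T t^{v(T)}q^{r(T)}=t^{ac/2}\prod_{i=0}^{m_1-1}(t+q^{2i+1})^{m_1-i}\prod_{i=0}^{m_2-1}(1+tq^{2i+1})^{m_2-i}\cdot P_{a,b,c}(q^2),
\end{equation}
where $T$ runs over the domino tilings of $D$ and $P_{a,b,c}$ is the product \eqref{mac}.
\end{thm}

\begin{rmk}
This is Theorem 2.2 of \cite{Lai}, with the misprints of the arXiv text corrected. There the left side appears as $\sum t^{r(T)}q^{v(T)}$, although the proof treats $\sum t^{v(T)}q^{r(T)}$. The right side printed there becomes that of \eqref{maineq} times a power of $q$, once monomials are taken out of its factors $\bigstar_i$ and $\bigstar'_i$. No such power can be present, because $r(T_0)=0$. For instance, when $m_1=n_1=m_2=n_2=1$ and $k=0$, the four tilings give $(t+q)(1+tq)$, while the printed expression is $q^6(t+q)(1+tq)$. Also, the verbal description of the gluing in \cite{Lai} has ``right'' for ``left''; the other reading would make the rectangles overlap.
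\end{rmk}

The case $t=q=1$ is the following.

\begin{cor}
The region $D$ has $2^{\binom{m_1+1}{2}+\binom{m_2+1}{2}}$ times as many domino tilings as $H_{a,b,c}$ has lozenge tilings.
\end{cor}

Section \ref{tools} expresses the rank through weights on dominoes and proves the key Lemma \ref{zero}. Section \ref{weighted} evaluates the weighted sum over all tilings, and Section \ref{final} specializes it to \eqref{maineq}.

\section{Elementary moves and the Kasteleyn matrix}\label{tools}

A domino is in \emph{layer} $\ell$ if its cells lie on diagonals $\ell-1$ and $\ell$. Give every horizontal domino weight $1$. Give a vertical domino weight $x_j$ if it is in layer $2j$ ($1\le j\le m$), and weight $y_i$ if it is in layer $2i+1$ ($0\le i\le m$). Let $\wt(T)$ be the product of the weights of the dominoes of $T$, and let $Z=\sum_T\wt(T)$. We also define
\[
w(T)=\sum_{\ell}(-1)^{\ell-1}\,\ell\cdot\#\{\text{vertical dominoes of $T$ in layer $\ell$}\},
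\]
so that
\begin{equation}\label{spec}
\wt(T)=t^{v(T)}q^{w(T)}\qquad\text{when}\qquad x_j=t^{1/2}q^{-2j},\quad y_i=t^{1/2}q^{2i+1}.
\end{equation}

Consider a $2\times2$ block whose southwest and northeast cells lie on diagonal $\ell$. Either tiling of the block has one domino in layer $\ell$ and one in layer $\ell+1$. Hence the move from horizontal to vertical changes $w$ by $(-1)^{\ell}$. Colour the cells black on even diagonals and white on odd ones.

\begin{lem}\label{rank}
Let $T_*$ be a tiling of $D$ that minimizes $w$. Then every tiling $T$ is connected to $T_*$ by elementary moves, and its distance from $T_*$ is $w(T)-w(T_*)$.
\end{lem}

\begin{proof}
Direct each unit edge so that it has a black cell on its left. Given a tiling $T$, let $\varphi_T$ be the function on the lattice points of $D$ that vanishes at a fixed boundary point, falls by $3$ along each edge bisecting a domino of $T$, and rises by $1$ along every other edge. It exists because $D$ is a disk and the changes around each cell add up to $0$. It determines $T$, and its boundary values do not depend on $T$.

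We claim that, of any two distinct tilings $T$ and $T'$, at least one admits a move lowering $w$. We may assume that $\varphi_T-\varphi_{T'}$ has a positive maximum. Among the points where this maximum is attained, choose $p$ with $\varphi_T(p)$ largest. Then $p$ is an interior point. If an edge $p\to p'$ bisected no domino of $T$, we would have $\varphi_T(p')=\varphi_T(p)+1$ and $\varphi_{T'}(p')\le\varphi_{T'}(p)+1$, against the choice of $p$. So both edges leaving $p$ bisect dominoes of $T$, and these dominoes fill the block centred at $p$. Let $\ell$ be the diagonal of its southwest cell. The two edges point east and west if $\ell$ is even, and north and south if $\ell$ is odd. So the dominoes are vertical for even $\ell$ and horizontal for odd $\ell$. In both cases the move lowers $w$, which proves the claim.

Since $T_*$ has no lowering move, every other tiling has one. Lowering moves therefore lead from $T$ to $T_*$ in $w(T)-w(T_*)$ steps. No route is shorter, as each move changes $w$ by $\pm1$.
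\end{proof}

Put $z_{2j}=-x_j$ and $z_{2i+1}=y_i$. Let $A$ be the symmetric matrix indexed by the cells of $D$ whose entry is $1$ at two cells forming a horizontal domino, $z_\ell$ at two cells forming a vertical domino in layer $\ell$, and $0$ otherwise. Listing the black cells first, we have $A=\left(\begin{smallmatrix}0&K\\K^{\mathsf T}&0\end{smallmatrix}\right)$. The matrix $K$ is square, since the upper rectangle has an excess of $a$ black cells and the lower one an excess of $a$ white cells.

\begin{lem}\label{det}
We have $\det K=\pm Z$, and hence $\det A=\pm Z^2$.
\end{lem}

\begin{proof}
The nonzero terms of $\det K$ correspond to the tilings, and the term of $T$ is $\pm\wt(T)$. An elementary move multiplies the underlying permutation by a transposition, and it adds or removes exactly one factor $-x_j$. It therefore preserves the sign of the term. By Lemma \ref{rank}, all terms have the same sign.
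\end{proof}

We can now locate the zeros of $Z$. Let
\[
I=\{(i,j):0\le i<j\le m_1\}\ \cup\ \{(i,j):m_1<j\le i\le m\}.
\]

\begin{lem}\label{zero}
If $(i,j)\in I$, then $Z$ vanishes at $x_j=-1/y_i$.
\end{lem}

\begin{proof}
Let $\lambda<\mu$ be the numbers $2i+1$ and $2j$ in increasing order. Then $z_\lambda z_\mu=1$, and $\lambda,\lambda+2,\dots,\mu-1$ are long diagonals of one rectangle. Put $\zeta=-z_\lambda$. Let $f_\ell$ be the vector with entry $\zeta^h$ at each cell $(\ell,h)$ of $D$ and entry $0$ on all other diagonals.

Let $\ell$ be a long diagonal. A cell $(\ell-1,h)$ of $D$ has the two neighbours $(\ell,h)$ and $(\ell,h-1)$ on it. A cell $(\ell+1,h)$ of $D$ has the two neighbours $(\ell,h)$ and $(\ell,h+1)$ on it. All of these neighbours belong to $D$, so
\begin{equation}\label{key}
Af_\ell=(1+z_\ell\,\zeta^{-1})\,f_{\ell-1}+(1+z_{\ell+1}\,\zeta)\,f_{\ell+1}.
\end{equation}
The first coefficient is $0$ for $\ell=\lambda$, and the second is $0$ for $\ell=\mu-1$. Thus $A$ sends the independent vectors $f_\lambda,f_{\lambda+2},\dots,f_{\mu-1}$ into the span of $f_{\lambda+1},f_{\lambda+3},\dots,f_{\mu-2}$, a list that is shorter by one. So $A$ is singular, and $Z=0$ by Lemma \ref{det}.
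\end{proof}

\section{Double Aztec rectangles with layer weights}\label{weighted}

Let $\mathcal R$ be the set of $c\times a$ matrices $\rho=(\rho_{j,s})$ with entries in $\{0,1,\dots,b\}$ whose rows and columns weakly increase. A half turn takes them to the plane partitions in a $c\times a\times b$ box.

\begin{thm}\label{weightthm}
Under the assumptions \eqref{hyp},
\begin{equation}\label{weighteq}
Z=\prod_{(i,j)\in I}(1+x_jy_i)\cdot\sum_{\rho\in\mathcal R}\ \prod_{j=1}^{c}\prod_{s=1}^{a}y_{j-1+\rho_{j,s}}.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: the dependence on the $x_j$.} View $Z$ as a polynomial in $x_1,\dots,x_m$ over the field $\mathbb Q(y_0,\dots,y_m)$. By Lemma \ref{zero} it is divisible by $\prod_I(1+x_jy_i)$.

In any tiling, the number of dominoes in layers $\ell$ and $\ell+1$ together equals the number of cells on diagonal $\ell$. Starting from the northwest, the layers of the upper rectangle therefore contain
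\begin{equation}\label{count}
n_1,\ 1,\ n_1-1,\ 2,\ n_1-2,\ 3,\ \dots
\end{equation}
dominoes. Starting from the southeast, those of the lower rectangle contain $n_2,1,n_2-1,2,\dots$. So layer $2j$ contains $j$ dominoes if $j\le m_1$, and $m+1-j$ dominoes if $j>m_1$. This number bounds the degree of $Z$ in $x_j$, and it equals the degree of $\prod_I(1+x_jy_i)$ in $x_j$. Hence the quotient does not involve any $x_j$, and it equals the value of $Z$ at $x_1=\dots=x_m=0$.

\medskip
\emph{Step 2: the value at $x=0$.} Only the tilings with no vertical domino in an even layer remain. We read them as families of paths in the usual way.

Call the pair of cells $(2i-1,h)$, $(2i,h)$ the \emph{node} $[i,h]$. A node is a \emph{source} if only its right cell lies in $D$, a \emph{sink} if only its left cell does, and \emph{full} if both do. Regard a domino in layer $2i+1$ as a step from $[i,h]$ to $[i+1,h]$ if it is horizontal, and to $[i+1,h-1]$ if it is vertical. A full node is either a domino itself or has one step in and one step out. Our tilings are thus the families of disjoint paths that join all the sources to all the sinks through full nodes. A descending step from $[i,h]$ has weight $y_i$, and a level step has weight $1$.

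By \eqref{cells}, the sources and sinks are as follows.
\[
\begin{array}{l|l|l}
&\text{source}&\text{sink}\\\hline
a<h\le n_1 & [0,h] & [n_1+1-h,\,h]\\
1\le s\le a & [0,s] & [m+1,\,s-c]\\
1-k-m\le h\le -c & [1-k-h,\,h] & [m+1,\,h]
\end{array}
\]
The full nodes are the $[i,h]$ with
\begin{equation}\label{full}
1-i\le h\le n_1-i\quad(1\le i\le m_1),\qquad 2-k-i\le h\le n_2+1-k-i\quad(m_1<i\le m).
\end{equation}
Paths never climb. Working down from the top row, we see that each sink in the first line of the table must be reached by a level path. Working up from the bottom row, we see that each source in the third line must start a level path. By \eqref{full}, these forced paths do pass through full nodes only.

Disjoint paths cannot cross, so the other $a$ paths join $[0,s]$ to $[m+1,s-c]$ for $1\le s\le a$. Each has $c$ descents and $m+1-c=b$ level steps. Every node $[i,h]$ of such a path satisfies
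\[
\max(1-i,\,1-c)\le h\le\min(a,\ n_2+1-k-i).
\]
So the path avoids the forced ones, and by \eqref{full} its inner nodes are automatically full. The only remaining condition is that these $a$ paths be disjoint.

Let $\rho_{j,s}$ be the number of level steps before the $j$-th descent of the path from $[0,s]$. That descent has weight $y_{j-1+\rho_{j,s}}$, and the path is described by the sequence $0\le\rho_{1,s}\le\dots\le\rho_{c,s}\le b$. Path $s+1$ stays above path $s$ exactly when $\rho_{j,s}\le\rho_{j,s+1}$ for all $j$. The families of paths therefore correspond to the $\rho\in\mathcal R$, and the value of $Z$ at $x=0$ is the sum in \eqref{weighteq}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

In the tiling that corresponds to $\rho=0$ in Step 2, the vertical dominoes are exactly those in \eqref{part2}. Each row of part 1 has even length, and the cell to its left lies in part 2 or outside $D$. So part 1 is a union of horizontal dominoes of this tiling, and retiling it vertically gives $T_0$.

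The count \eqref{count}, applied to this Aztec diamond, shows that it has $j$ dominoes in layer $2j$ and $m_1-i$ dominoes in layer $2i+1$. Hence
\begin{equation}\label{T0}
\wt(T_0)=\prod_{0\le i<j\le m_1}x_jy_i\cdot(y_0y_1\cdots y_{c-1})^a,\qquad v(T_0)=\binom{m_1+1}{2}+\frac{ac}{2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Dividing \eqref{weighteq} by $\wt(T_0)$, we get
\[
\frac{Z}{\wt(T_0)}=\prod_{0\le i<j\le m_1}\Big(1+\frac1{x_jy_i}\Big)\prod_{m_1<j\le i\le m}(1+x_jy_i)\cdot\sum_{\rho\in\mathcal R}\prod_{j,s}\frac{y_{j-1+\rho_{j,s}}}{y_{j-1}}.
\]
Now make the substitution \eqref{spec}. Then $x_jy_i=tq^{2(i-j)+1}$, and the term of $\rho$ becomes $q^{2\sum\rho_{j,s}}$. For $d\ge0$, the first product has $m_1-d$ pairs with $j-i-1=d$, and the second has $m_2-d$ pairs with $i-j=d$. By \eqref{mac},
\[
\sum_T t^{v(T)-v(T_0)}q^{w(T)-w(T_0)}=\prod_{d=0}^{m_1-1}(1+t^{-1}q^{2d+1})^{m_1-d}\prod_{d=0}^{m_2-1}(1+tq^{2d+1})^{m_2-d}\cdot P_{a,b,c}(q^2).
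\]
No negative power of $q$ occurs on the right, so $T_0$ minimizes $w$. Lemma \ref{rank} then gives $r(T)=w(T)-w(T_0)$ for every $T$. Multiplying both sides by $t^{v(T_0)}$ and using \eqref{T0}, we obtain \eqref{maineq}.
\end{proof}

\end{document}
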